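\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\TT}{{\bf T}}
\newcommand{\XX}{{\bf X}}
\title{A short proof of the upper tail large deviations\\ for reinforced random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zhang proved that the upper tail of the height of the linearly reinforced random walk on the $b$-ary tree has a positive exponential rate when $b\geq 70$, and he conjectured this for all $b\geq 2$. We give a short proof that covers all $b\geq 2$. It uses no cut times and no truncation. The only result about the walk that we quote is the law of large numbers that defines the speed. The method also gives the upper tail theorem for the once-reinforced random walk.
\end{abstract}

\section{Introduction.}
Fix $b\geq 2$, and let $\TT$ be the tree with root ${\bf 0}$ in which every vertex has $b$ children. The {\em height} $h(x)$ of a vertex is its distance from the root, and {\em level} $k$ consists of the vertices of height $k$. Fix also $c>1$. The {\em linearly reinforced random walk} $\XX=\{X_n\}$ starts at the root. At each step it crosses one of the edges at its current position, chosen with probability proportional to its weight. An edge that has been crossed $k$ times has weight $1+k(c-1)$.

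This model is due to Coppersmith and Diaconis. Pemantle (1988) found that on trees it passes from transience to recurrence as $c$ grows. For $c=2$, there is a constant $T=T(b)>0$ such that
$$\lim_{n\to\infty}\frac{h(X_n)}{n}=T\quad\mbox{a.s.}\eqno{(1.1)}$$
This was proved by Collevecchio (2006) for $b\geq 70$ and by Aid\'ekon (2008) for all $b\geq 2$.

Large deviations for the speed on trees were obtained by Dembo, Gantert, Peres, and Zeitouni (2002) for biased walks, and by Aid\'ekon (2010) for walks in a random environment with bounded ratios of transition probabilities. The environment that represents $\XX$ does not satisfy this boundedness condition. Zhang (2012) treated $\XX$ itself. He proved the following theorem for $b\geq 70$ and conjectured it for $b\geq 2$.

\medskip
{\bf Theorem 1.} {\em Let $c=2$, $b\geq 2$, and $0<\epsilon\leq 1-T$. Then there is $\alpha=\alpha(b,\epsilon)\in(0,\infty)$ such that}
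$$\lim_{n\to\infty}\frac{-1}{n}\log\PP\big(h(X_n)\geq (T+\epsilon)n\big)=\alpha.$$

{\bf Remark 1.} If $\epsilon>1-T$, the event is empty and the limit is $+\infty$. So Theorem 1 covers every nontrivial $\epsilon$.

\medskip
In the {\em once-reinforced random walk} $\{Y_n\}$, an edge has weight $1$ until it is first crossed and weight $c$ from then on. Durrett, Kesten, and Limic (2002) proved that for $c>1$ and $b\geq2$ there is a constant $S=S(b,c)>0$ such that
$$\lim_{n\to\infty}\frac{h(Y_n)}{n}=S\quad\mbox{a.s.}\eqno{(1.2)}$$
With one extra step, our argument also gives Zhang's second theorem.

\medskip
{\bf Theorem 2.} {\em Let $c>1$, $b\geq 2$, and $0<\epsilon\leq 1-S$. Then there is $\beta=\beta(b,c,\epsilon)\in(0,\infty)$ such that}
$$\lim_{n\to\infty}\frac{-1}{n}\log\PP\big(h(Y_n)\geq (S+\epsilon)n\big)=\beta.$$

Zhang also has a separate estimate for the lower tail of $h(Y_n)$, which we do not consider here.

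\medskip
{\bf Remark 2.} Zhang's proof splits the walk at its cut times and truncates the pieces in height and in duration. It rests on Collevecchio's tail estimates for these pieces, which are the reason for the condition $b\geq 70$. We replace all of this by one observation: the Laplace transforms of the hitting times of vertices, summed over a level, are submultiplicative in the level. Exponential decay then follows from a bound at a single level, and (1.1) gives that bound without any rate of convergence.

\medskip
{\bf Remark 3.} Several ingredients are known. The walks on subtrees in Section 2 are a form of the extension processes used by Collevecchio and Schmitz (2011). Such constructions go back to the urns of Pemantle (1988) and to Rubin's construction in Davis (1990). The geometric bound in Lemma 2.2 appears in Aid\'ekon (2010) and in Collevecchio and Schmitz (2011). Obtaining a rate by joining paths, as in Lemma 3.2, is standard, and Zhang does so too. Deducing exponential decay from one scale, as in Lemma 3.1, is in the spirit of Hammersley's (1957) criterion in percolation. We include proofs of all these ingredients.

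\section{Preliminaries.}
In Sections 2 and 3, $\XX$ denotes the walk of either theorem, and $v>0$ denotes its speed, $T$ or $S$. Define the hitting times
$$\sigma(x)=\inf\{n\geq 0: X_n=x\}\quad\mbox{and}\quad t_k=\inf\{n\geq 0:h(X_n)=k\},$$
with $\inf\emptyset=\infty$. Since $h(X_n)/n\to v>0$, almost surely the root is visited finitely often, every $t_k$ is finite, and
$$t_k/k\to 1/v.\eqno{(2.1)}$$
Let $\TT_x$ be the subtree formed by $x$ and its descendants.

We build the walk from independent uniform variables $U_x(i)$ and $V_x(i)$ on $[0,1]$, $i\geq 0$, attached to the vertices $x$. Suppose that the walk is at $x$, has visited $x$ exactly $i$ times before, and has stepped from $x$ to a child exactly $j$ times. Let $w$ be the current weight of the edge to the parent of $x$, and let $W$ be the total current weight of the edges to its children. If $U_x(i)<w/(w+W)$, the walk moves to the parent. Otherwise, it uses $V_x(j)$ to select a child with probability proportional to the edge weights. At the root the first test is omitted. No variable is used twice, so this rule produces a walk with the correct law.

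The variables $U_{\bf 0}(i)$ have not been used. We use them to record when the walk would leave the tree if the root had a parent edge of weight $c$. Let $0=s_0<s_1<\cdots$ be the times of the visits to the root, and let $W_i$ be the total weight of the edges at the root at time $s_i$. Define the {\em exit time}
$$\eta=\inf\{s_i: U_{\bf 0}(i)<c/(c+W_i)\}.$$
If $R_k$ is the number of visits to the root before time $t_k$, then
$$\PP(\eta\geq t_k\mid\XX)=\prod_{i=0}^{R_k-1}\frac{W_i}{W_i+c}.\eqno{(2.2)}$$
In the same way, $\PP(\eta=\infty\mid \XX)$ is almost surely a finite product of positive factors. Hence
$$\nu:=\PP(\eta=\infty)>0.$$

For each vertex $x$, run the same construction on $\TT_x$, with $x$ as the root, with initial weights $1$, and with the variables attached to $\TT_x$. This gives a copy $(\XX^x,\eta^x)$ of $(\XX,\eta)$. A superscript $x$ always refers to this copy. For example, $t_l^x$ is the first time that $\XX^x$ is at distance $l$ from $x$.

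\medskip
{\bf Lemma 2.1.} {\em Let $x\neq{\bf 0}$.

(a) The pair $(\XX^x,\eta^x)$ is independent of the variables outside $\TT_x$. These variables determine $\sigma(x)$ and the path of $\XX$ up to time $\sigma(x)$.

(b) The steps of $\XX$ along edges of $\TT_x$, listed in order, form an initial segment of the steps of $\XX^x$.

(c) If $\sigma(x)<\infty$, then $X_{\sigma(x)+j}=X^x_j$ for all integers $0\leq j\leq\eta^x$.}

\medskip
{\bf Proof.} Part (a) holds because $\XX$ uses no variable in $\TT_x$ before it reaches $x$.

For (b), suppose that the first $j$ steps in the two lists agree. After these steps the two walks are at the same vertex and have the same weights in $\TT_x$. They have also used the same variables in $\TT_x$, apart from the $U_x(i)$. If that vertex is not $x$, their next steps agree. If it is $x$, then $\XX$ may first make excursions outside $\TT_x$. These change no weight in $\TT_x$, and $\XX$ can re-enter only at $x$. So its next step along an edge of $\TT_x$, if there is one, is selected with the same weights and the same variable $V_x(\cdot)$ as the next step of $\XX^x$.

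For (c), note that from time $\sigma(x)$ until $\XX$ first leaves $\TT_x$, the parent edge of $x$ has been crossed once and has weight $c$. By (b), the tests that $\XX$ makes at $x$ during this period are exactly those that define $\eta^x$. $\Box$

\medskip
Let $N_k$ be the number of distinct vertices of level $k$ that $\XX$ ever visits.

\medskip
{\bf Lemma 2.2.} {\em For all $k,n\geq 1$, we have $\EE N_k^2\leq 4/\nu^2$ and}
$$\nu\,\PP(t_k\leq n)\leq\PP(h(X_n)\geq k)\leq\PP(t_k\leq n).\eqno{(2.3)}$$

{\bf Proof.} By Lemma 2.1 (a) and (c), given its path up to its first visit to $x$, the walk stays in $\TT_x$ forever with probability at least $\nu$. Applying this at $x=X_{t_k}$ gives the first inequality in (2.3), and the second is clear. Applying it at the $i$-th distinct vertex visited on level $k$ gives
$$\PP(N_k\geq i+1)\leq(1-\nu)\PP(N_k\geq i).$$
So $N_k$ is dominated by a geometric variable with parameter $\nu$, whose second moment is $(2-\nu)/\nu^2$. $\Box$

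\section{Large deviations for the hitting times.}
We first show that any speed above $v$ is exponentially unlikely.

\medskip
{\bf Lemma 3.1.} {\em For $a>v$, there are $C_1,C_2>0$ such that for all $n\geq1$,}
$$\PP(t_{\lceil an\rceil}\leq n)\leq C_1\exp(-C_2n).$$

{\bf Proof.} For $\lambda>0$, let
$$\phi_k(\lambda)=\sum_{h(y)=k}\EE\, e^{-\lambda\sigma(y)},$$
where $e^{-\infty}=0$. Let $k,l\geq1$, and let $y$ be a vertex of level $k+l$ with ancestor $x$ on level $k$. To reach $y$, the walk must first reach $x$. By Lemma 2.1 (b), it must then make $\sigma^x(y)$ steps along edges of $\TT_x$. Thus
$$\sigma(y)\geq\sigma(x)+\sigma^x(y).$$
The two terms on the right are independent by Lemma 2.1 (a). Summing first over the vertices $y$ in $\TT_x$ and then over $x$, we get
$$\phi_{k+l}(\lambda)\leq\phi_k(\lambda)\,\phi_l(\lambda).\eqno{(3.1)}$$

Next we bound $\phi$ at one level. Only $N_m$ vertices of level $m$ have a finite hitting time, and each of these times is at least $t_m$. For fixed $\theta>0$, the Cauchy--Schwarz inequality and Lemma 2.2 therefore give
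$$\phi_m(\theta/m)\leq\EE\big(N_me^{-\theta t_m/m}\big)\leq\frac2\nu\Big(\EE\, e^{-2\theta t_m/m}\Big)^{1/2}.$$
By (2.1) and bounded convergence, the right side tends to $(2/\nu)e^{-\theta/v}$ as $m\to\infty$. Fix $u\in(v,a)$, and take $\theta$ so large that $(2/\nu)e^{-\theta/v}<e^{-\theta/u}$. We can then fix $m$ such that
$$\phi_m(\theta/m)\leq e^{-\theta/u}.\eqno{(3.2)}$$

Let $j=\lfloor an/m\rfloor$. Since $\EE e^{-\lambda t_{jm}}\leq\phi_{jm}(\lambda)$, Markov's inequality, (3.1), and (3.2) give
$$\PP(t_{\lceil an\rceil}\leq n)\leq\PP(t_{jm}\leq n)\leq e^{\theta n/m}e^{-j\theta/u}
\leq e^{\theta/u}\exp\Big(-\frac{\theta}{m}\Big(\frac au-1\Big)n\Big).$$
As $a>u$, the lemma follows. $\Box$

\medskip
To identify the rate, we count only the paths that reach their target level before the exit time. For $k,n\geq1$, let
$$q(k,n)=\PP(t_k\leq n,\ t_k\leq\eta).$$
This is nonincreasing in $k$, and $q(1,1)=\gamma$, where $\gamma=b/(b+c)$.

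\medskip
{\bf Lemma 3.2.} {\em For all $k,l,n,m\geq 1$,
$$q(k+l,n+m)\geq q(k,n)\,q(l,m).\eqno{(3.3)}$$
If $v<a\leq1$ and $q_n=q(\lceil an\rceil,n)$, then there is $I(a)\in(0,\infty)$ such that}
$$\lim_{n\to\infty}\frac{-1}{n}\log q_n=\inf_{n\geq1}\frac{-1}{n}\log q_n=I(a).\eqno{(3.4)}$$

{\bf Proof.} For $x$ on level $k$, consider the events
$${\cal A}_x=\{X_{t_k}=x,\ t_k\leq n,\ t_k\leq\eta\}\quad\mbox{and}\quad{\cal B}_x=\{t^x_l\leq m,\ t^x_l\leq\eta^x\}.$$
The event ${\cal A}_x$ is determined by the path up to time $\sigma(x)$ and the variables $U_{\bf 0}(i)$. So it is independent of ${\cal B}_x$ by Lemma 2.1 (a). The events ${\cal A}_x$ are disjoint with total probability $q(k,n)$, and $\PP({\cal B}_x)=q(l,m)$.

On ${\cal A}_x\cap{\cal B}_x$, Lemma 2.1 (c) shows that $t_{k+l}=t_k+t_l^x\leq n+m$ and that the walk stays in $\TT_x$ during $[t_k,t_{k+l}]$. Since $\eta\geq t_k$, and $\eta$ is either infinite or the time of a visit to the root, we also have $\eta\geq t_{k+l}$. Summing over $x$ gives (3.3).

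Since $\lceil a(n+m)\rceil\leq\lceil an\rceil+\lceil am\rceil$, (3.3) implies $q_{n+m}\geq q_nq_m$. Also $q_1=\gamma>0$. By Fekete's subadditivity lemma, the limit in (3.4) exists, equals the infimum, and is at most $\log(1/\gamma)$. It is positive by Lemma 3.1, because $q_n\leq\PP(t_{\lceil an\rceil}\leq n)$. $\Box$

\section{Proof of Theorem 1.}
Let $a=T+\epsilon$ and $k=\lceil an\rceil$. When $c=2$, each completed excursion from the root adds $2$ to the total weight at the root. So $W_i=b+2i$, and the product in (2.2) telescopes:
$$\PP(\eta\geq t_k\mid\XX)=\prod_{i=0}^{R_k-1}\frac{b+2i}{b+2i+2}=\frac{b}{b+2R_k}.$$
On $\{t_k\leq n\}$ we have $R_k\leq n$, so this is at least $1/(n+1)$. Hence $q_n\leq\PP(t_k\leq n)\leq(n+1)q_n$. By (2.3),
$$\nu q_n\leq\PP(h(X_n)\geq an)\leq(n+1)q_n.\eqno{(4.1)}$$
By (3.4) and (4.1), Theorem 1 holds with $\alpha=I(T+\epsilon)$. $\Box$

\section{Proof of Theorem 2.}
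Now let $\XX$ be the once-reinforced walk, and let $a=S+\epsilon$ and $k=\lceil an\rceil$. We show that Theorem 2 holds with $\beta=I(a)$. Since $\PP(t_k\leq n)\geq q_n$, by (2.3) and (3.4) it is enough to prove that
$$\PP(t_k\leq n)\leq\exp\big(-nI(a)+O(\sqrt n)\big).\eqno{(5.1)}$$
The product in (2.2) no longer telescopes, but each factor is at least $\gamma$ because $W_i\geq b$. Therefore, for all $l,L\geq1$,
$$\PP(t_l\leq n,\ R_l\leq L)\leq\gamma^{-L}q(l,n).\eqno{(5.2)}$$
If $a=1$, then $t_k\leq n$ forces $R_k=1$, and (5.1) follows from (5.2) and (3.4).

Suppose that $a<1$. Let $L=\lceil\sqrt n\,\rceil$, with $n$ so large that $L<k$. On $\{t_k\leq n\}$, consider the ancestors of $X_{t_k}$ on levels $1,\dots,L$. One of them, say $x$, is visited at most $n/L\leq L$ times before $t_k$. By Lemma 2.1 (b), we then have $t^x_{k-L}\leq n$ and $R^x_{k-L}\leq L$. These levels contain at most $2b^L$ vertices, so (5.2) gives
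$$\PP(t_k\leq n)\leq 2b^L\gamma^{-L}q(k-L,n).\eqno{(5.3)}$$
Let $M=\lceil L/(1-a)\rceil$, so that $k-L+M\geq\lceil a(n+M)\rceil$. Using (3.3) $M$ times and then (3.4), we obtain
$$\gamma^Mq(k-L,n)\leq q(k-L+M,n+M)\leq q_{n+M}\leq e^{-nI(a)}.\eqno{(5.4)}$$
Both $L$ and $M$ are $O(\sqrt n)$, so (5.3) and (5.4) imply (5.1). $\Box$

\bigskip
\begin{center}
{\bf References}
\end{center}
\noindent
1. Aid\'ekon, E. (2008). Transient random walks in random environment on a Galton--Watson tree. {\em Probab. Theory Related Fields} {\bf 142}, 525--559.\\
2. Aid\'ekon, E. (2010). Large deviations for transient random walks in random environment on a Galton--Watson tree. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46}, 159--189.\\
3. Collevecchio, A. (2006). Limit theorems for reinforced random walks on certain trees. {\em Probab. Theory Related Fields} {\bf 136}, 81--101.\\
4. Collevecchio, A. and Schmitz, T. (2011). Bounds on the speed and on regeneration times for certain processes on regular trees. {\em Ann. Appl. Probab.} {\bf 21}, 1073--1101.\\
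5. Davis, B. (1990). Reinforced random walk. {\em Probab. Theory Related Fields} {\bf 84}, 203--229.\\
6. Dembo, A., Gantert, N., Peres, Y., and Zeitouni, O. (2002). Large deviations for random walks on Galton--Watson trees: averaging and uncertainty. {\em Probab. Theory Related Fields} {\bf 122}, 241--288.\\
7. Durrett, R., Kesten, H., and Limic, V. (2002). Once edge-reinforced random walk on a tree. {\em Probab. Theory Related Fields} {\bf 122}, 567--592.\\
8. Hammersley, J. M. (1957). Percolation processes: lower bounds for the critical probability. {\em Ann. Math. Statist.} {\bf 28}, 790--795.\\
9. Pemantle, R. (1988). Phase transition in reinforced random walk and RWRE on trees. {\em Ann. Probab.} {\bf 16}, 1229--1241.\\
10. Zhang, Y. (2012). Large deviations in the reinforced random walk model on trees. {\em arXiv} 1209.6022.

\end{document}
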